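\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bM}{\mathbf M}

\begin{document}

\title[Coinvariants and fusion rules]{Coinvariants, fusion rules and the
Feigin--Frenkel conjecture for Virasoro minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coinvariants of an irreducible module of the $(p,p')$ Virasoro
minimal model with respect to the polynomial vector fields that have double zeros
at $s$ points. When the points are distinct, the dimension of this space is given by
the fusion rules. Feigin and Frenkel proved that, for $p=2$, the dimension does not
change when the points collide, and deduced the Gordon identities.

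We show that their theorem extends to no other minimal model. For $3\le p<p'$, the
dimension jumps for every irreducible module and every $s\ge4$, by a factor that grows
exponentially with $s$, and it jumps exactly when three or more of the points coincide.
For $s=3$, it jumps for the vacuum module, but not for the module $M_{1,p'-1}$, whose
graded coinvariants we compute.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent{\it We describe how the Gordon identities arise from counting coinvariants in
two ways, and ask whether the two counts agree in all minimal models.}

\subsection{Minimal models}
The Virasoro minimal models \cite{BPZ} are labelled by coprime integers $2\le p<p'$.
The $(p,p')$ model has central charge $c=1-6(p'-p)^2/pp'$, and irreducible modules
$M_{a,b}=M_{p-a,p'-b}$, $0<a<p$, $0<b<p'$, of highest weight
\begin{equation}
h_{a,b}=\frac{(ap'-bp)^2-(p'-p)^2}{4pp'}.
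\end{equation}
The vacuum module is $V=M_{1,1}$. Throughout, $M$ denotes one of the $M_{a,b}$. It is
graded by \emph{level}, the eigenvalue of $L_0-h_{a,b}$.

\subsection{Coinvariants}
For $k\ge0$, let $\cL_k$ be the subalgebra of the Virasoro algebra spanned by the
$L_{-n}$ with $n>k$. The spaces of coinvariants $M/\cL_kM$ are finite-dimensional
\cite{FFu88}. Their characters are polynomials that tend to the character of $M$ as
$k\to\infty$. We write
\begin{equation}
H_s(M)=M/\cL_{2s-2}M,\qquad s=1,2,\ldots
\end{equation}

\subsection{Separating the points}
Let the vector field $z^{n+1}\partial_z$ act on $M$ as $L_{-n}$, that is, place $M$ at
$z=\infty$. For a divisor $D=m_1[z_1]+\cdots+m_k[z_k]$, with distinct $z_i\in\CC$ and
all $m_i\ge1$, set
\begin{equation}
\cL(D)=\prod_{i=1}^k(z-z_i)^{2m_i}\,\CC[z]\,\partial_z,
\qquad H_D(M)=M/\cL(D)M.
\end{equation}
If $D=s[0]$, then $H_D(M)=H_s(M)$. At the other extreme, if $D$ consists of $s$ distinct
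points, then $\dim H_D(M)$ is the total multiplicity $F_s(M)$ of $M$ in the fusion
products of all ordered $s$-tuples of irreducible modules \cite{FFu88,FFr}. The
dimension cannot drop when points collide, so that $\dim H_s(M)\ge F_s(M)$.

\subsection{The Feigin--Frenkel conjecture}
In 1993, Feigin and Frenkel \cite{FFr} proved that, for $p=2$,
\begin{equation}\label{conj}
\dim H_s(M)=F_s(M)\qquad\text{for all } s\ge1.
\end{equation}
They matched the lower bound $F_s(M)$ with a spanning set that comes from the
annihilating ideal of the model \cite{FNO}. This gives monomial bases of the modules,
and with them a proof of Gordon's partition identities \cite{Gordon}. The other minimal
models are left open in \cite{FFr}. We refer to the statement that \eqref{conj} holds for
all $(p,p')$ as the \emph{Feigin--Frenkel conjecture}.

\subsubsection{Example}
In the $(2,5)$ model, $V$ has a basis of monomials $L_{-n_1}L_{-n_2}\cdots$, applied to
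the vacuum vector, in which $n_i\ge2$ and $n_i-n_{i+1}\ge2$. For $s=2,3,4$, the numbers of
these with all $n_i\le 2s-2$ are $2,5,13$. These are the coefficients of $1$ in
$(1+\phi)^s$, computed with the fusion rule $\phi^2=1+\phi$.

\subsection{Related work}
For $p\ge3$, the equality in \eqref{conj} is known for $s\le2$ \cite{FFu88}. Analogous
questions for affine Lie algebras lead to the fusion products of Feigin and Loktev
\cite{FL}, and have positive answers for $\widehat{\mathfrak{sl}}_2$ \cite{FKLMM}. For
general vertex algebras, spaces of the type $H_D(V)$ are studied in \cite{GN}. When
$s=2$, they are Zhu's algebra and the $C_2$-algebra, whose dimensions can differ, as they
do for $E_8$ at level one \cite{GG}. For the Virasoro minimal models, these two
dimensions agree.

\subsection{Purpose of this work}
We settle the conjecture. An irreducible minimal model module satisfies \eqref{conj} if
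and only if $p=2$. We also locate the jump in dimension, and show that it is
exponentially large.

\subsection{Outline of contents}
Section {\bf\ref{background}} collects the facts that we need on singular vectors and
fusion rules, and section {\bf\ref{results}} states our results. In section
{\bf\ref{collisions}}, we express the coinvariants for any divisor in terms of the
$H_s(M)$. In section {\bf\ref{three}}, we bound $\dim H_3(M)$ from below. These two steps
are combined in section {\bf\ref{mainproof}}. Section {\bf\ref{corner}} deals with the
module $M_{1,p'-1}$, and section {\bf\ref{discussion}} contains remarks. Appendix
{\bf\ref{expansion}} verifies a polynomial identity, and appendix {\bf\ref{ising}}
computes the smallest counterexample exactly.

\section{Singular vectors and fusion rules}
\label{background}

\noindent{\it We state the known results that we use, and evaluate $F_s(M)$ for small $s$.}

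\subsection{Singular vectors}
\label{singular}
For $M=M_{a,b}$, define
\begin{equation}\label{abg}
\alpha=ab,\qquad \beta=(p-a)(p'-b),\qquad \gamma=pp'-|ap'-bp|.
\end{equation}
Identify the Verma module of highest weight $h_{a,b}$ with the enveloping algebra
$U(\cL_0)$. We use the following facts \cite{FFu90,IK}. The maximal proper submodule is
generated by two singular vectors $S$ and $S'$, of levels $\alpha$ and $\beta$. Each
generates a Verma submodule, and these two submodules contain a common singular vector
of level $\gamma$. Thus
\begin{equation}\label{syzygy}
TS=T'S',
\end{equation}
where $T$ and $T'$ are singular vectors, of levels $\gamma-\alpha$ and $\gamma-\beta$, in
the corresponding Verma modules. Finally, in a singular vector of level $n$ of any Verma
module, the coefficient of $L_{-1}^n$ is non-zero.

\subsection{The fusion ring}
Let $\cR_p$ be the fusion ring of $\widehat{\mathfrak{sl}}_2$ at level $p-2$. It has a
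basis $e_1=1,e_2,\ldots,e_{p-1}$, with $e_2e_a=e_{a-1}+e_{a+1}$ and $e_{p-1}e_a=e_{p-a}$,
where $e_0=e_p=0$. The fusion ring $\cR$ of the $(p,p')$ model has the classes $[M]$ as a
basis, and its product is such that
\begin{equation}\label{fusion}
\cR_p\otimes\cR_{p'}\to\cR,\qquad e_a\otimes e_b\mapsto[M_{a,b}],
\end{equation}
is a ring homomorphism \cite{BPZ,Wang}. The unit is $[V]$. The structure constants are
non-negative, and symmetric in their three indices. For $X,Y\in\cR$, we write $X\ge Y$
if $X-Y$ has non-negative coefficients. We define
\begin{equation}
\Omega_s=\sum_M\dim H_s(M)\,[M].
\end{equation}
Then $\Omega_1=\sum_M[M]$, and $F_s(M)$ is the coefficient of $[M]$ in $\Omega_1^s$. The
conjecture reads $\Omega_s=\Omega_1^s$.

\subsection{Conformal blocks}
\label{blocks}
Let $\fg$ be the Lie algebra of rational vector fields with poles only at
$z_1,\ldots,z_k$ and $\infty$. It acts on a module placed at $z_i$ by Laurent expansion,
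with $-(z-z_i)^{n+1}\partial_z$ acting as $L_n$. For a tensor product
$\bM=M_1\otimes\cdots\otimes M_k$ of irreducible modules of the model, let $\cB(\bM)$ be
the space of $\fg$-invariant functionals on $M\otimes\bM$. Its dimension is the
coefficient of $[M]$ in $[M_1]\cdots[M_k]$ \cite{FFu88,NT}.

\subsection{Fusion numbers for two and three points}

\begin{lemma}\label{numbers}
We have $F_2(M_{a,b})=\frac12\alpha\beta$, and
\begin{equation}
F_3(V)=F_3(M_{1,p'-1})=\frac14\binom{p+1}3\binom{p'+1}3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_p=e_1+\cdots+e_{p-1}$, and write $\omega_p^s=\sum_af^p_s(a)e_a$. Since
$e_{p-1}\omega_p=\omega_p$, we have $f^p_s(a)=f^p_s(p-a)$. The map \eqref{fusion} takes
$\omega_p\otimes\omega_{p'}$ to $2\Omega_1$, so that
$F_s(M_{a,b})=2^{1-s}f^p_s(a)f^{p'}_s(b)$.

From $(2-e_2)\omega_p=e_1+e_{p-1}$, we obtain $(2-e_2)\omega_p^2=2\omega_p$. Thus $f_2^p$,
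extended by zero at $0$ and $p$, has second difference $-2$, and $f^p_2(a)=a(p-a)$.
Finally, $f^p_3(1)=\sum_af^p_2(a)=\binom{p+1}3$.
\end{proof}

\subsubsection{Example}
In the Ising model, $(p,p')=(3,4)$, we have $\Omega_1=1+\varepsilon+\sigma$, with
$\varepsilon^2=1$, $\varepsilon\sigma=\sigma$ and $\sigma^2=1+\varepsilon$. Therefore
$\Omega_1^3=10+10\varepsilon+14\sigma$.

\section{Outline of results}
\label{results}

\noindent{\it Theorem {\bf\ref{main}} and Corollary {\bf\ref{classification}} settle the
conjecture. Theorems {\bf\ref{vacuum}} and {\bf\ref{cornerthm}} concern three points.}

\subsection{Main results}

\begin{theorem}\label{main}
Let $3\le p<p'$, and let $M$ be any irreducible module of the $(p,p')$ model.
\begin{enumerate}
\item[(i)] Let $D=\sum_im_i[z_i]$ have degree $s\ge4$. Then $\dim H_D(M)=F_s(M)$ if all
$m_i\le2$, and $\dim H_D(M)>F_s(M)$ otherwise. In particular, $\dim H_s(M)>F_s(M)$.
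\item[(ii)] There are constants $C>0$ and $\kappa>1$, depending only on $p$ and $p'$, such
that $\dim H_s(M)\ge C\kappa^sF_s(M)$ for all $s\ge1$.
\end{enumerate}
\end{theorem}

\noindent Together with the theorem of Feigin and Frenkel, this gives

\begin{corollary}\label{classification}
An irreducible module of the $(p,p')$ model, $p<p'$, satisfies \eqref{conj} if and only if
$p=2$.
\end{corollary}

\noindent For $s=3$, the answer depends on the module.

\begin{theorem}\label{vacuum}
Let $3\le p<p'$ and $B=p'-1$. Then
\begin{equation}\label{excess}
\dim H_3(V)-F_3(V)\ge
\frac{p-1}{144}\Big(3(p-3)B^3+3(p+1)B^2-3p^2B+p(p-2)\Big)>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{cornerthm}
Let $2\le p<p'$ and $M=M_{1,p'-1}$. Then $\dim H_3(M)=F_3(M)$. The character of $H_3(M)$,
graded by level, is
\begin{equation}\label{cornerchar}
\frac{g(q)-q^{pp'+p+p'-2}g(q^{-1})}{(1-q^2)(1-q^3)(1-q^4)},
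\qquad
g(q)=\sum_{i=0}^{p-2}q^i-\sum_{j=0}^{p}q^{p'-1+j}.
\end{equation}
\end{theorem}

\noindent Thus the condition $s\ge4$ in Theorem {\bf\ref{main}} is sharp in every model
with $p\ge3$.

\subsubsection{Example}
The smallest case of Theorem {\bf\ref{vacuum}} can be seen directly. In the Ising model,
the levels $0,\ldots,8$ of $V$ have dimensions $1,0,1,1,2,2,3,3,5$. At level $n$, the
subspace $\cL_4V$ is spanned by the images of the levels $0,\ldots,n-5$, so its dimension
is at most $1,1,2,3$ for $n=5,6,7,8$. Hence
\begin{equation}
\dim H_3(V)\ge 1+0+1+1+2+1+2+1+2=11,
\end{equation}
whereas $F_3(V)=10$.

\subsection{Plan of proof}
We first show that $\Omega_{s+t}\ge\Omega_s\Omega_t$. Because of this, a single jump
spreads to all modules and to all larger $s$. To produce that jump in every model, we
count generators and relations of $H_3(V)$ level by level, and average the resulting
bounds in a way that removes their periodic terms.

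\section{Partial collisions}
\label{collisions}

\noindent{\it We compute $\dim H_D(M)$ as a coefficient in a product in the fusion ring.}

\subsection{Factorisation}
For distinct points, the following lemma is due to Feigin and Fuchs \cite{FFu88}. The
general case follows from standard properties of conformal blocks.

\begin{lemma}\label{factor}
For $D=\sum_{i=1}^km_i[z_i]$, the dimension of $H_D(M)$ is the coefficient of $[M]$ in
$\Omega_{m_1}\cdots\Omega_{m_k}$.
\end{lemma}

\begin{proof}
For an irreducible module $M'$, let $K_m(M')$ be the subspace annihilated by all $L_n$ with
$n\ge2m-1$. It is the orthogonal complement of $\cL_{2m-2}M'$ under the contravariant
form, so $\dim K_m(M')=\dim H_m(M')$. Set $K(\bM)=\bigotimes_iK_{m_i}(M_i)$, and consider
\begin{equation}
\iota:\ \bigoplus_{\bM}\cB(\bM)\otimes\bM\to M^*,\qquad
\iota(\phi\otimes w)(u)=\phi(u\otimes w),
\end{equation}
where the sum is over all $k$-tuples of irreducible modules. An element of $\cL(D)$ acts at
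$z_i$ through the $L_n$ with $n\ge2m_i-1$. Therefore $\iota$ maps
$\bigoplus\cB(\bM)\otimes K(\bM)$ into $H_D(M)^*$. By subsection {\bf\ref{blocks}}, it
suffices to show that this restricted map is bijective.

By invariance, $\ker\iota$ is stable under the sum of the actions of any $\xi\in\fg$ at
$z_1,\ldots,z_k$. The expansions of $\xi$ at these points can be prescribed independently
to any finite order. Hence $\ker\iota$ is stable under each of the $k$ copies of the
Virasoro algebra. The $\bM$ are pairwise non-isomorphic irreducible modules for the sum of
these copies. If $\ker\iota$ were non-zero, it would therefore contain $\phi\otimes\bM$
for some non-zero $\phi\in\cB(\bM)$, which is absurd. This proves injectivity.

Now let $f\in H_D(M)^*$. Let $I_m$ be the Virasoro module of central charge $c$ induced
from the trivial module of the span of the $L_n$, $n\ge2m-1$, and let $w_0$ be the cyclic
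vector of $I=\bigotimes_iI_{m_i}$. The algebra $\fg$ maps onto the space of Laurent
expansions at the $z_i$, taken modulo $(z-z_i)^{2m_i}$, and the kernel is $\cL(D)$. By the
Poincar\'e--Birkhoff--Witt theorem, $M\otimes I$ is thus the $\fg$-module induced from the
$\cL(D)$-module $M$. So $f$ extends to an invariant functional $\phi$ on $M\otimes I$,
with $\phi(u\otimes w_0)=f(u)$. Let $Q$ be the quotient of $I$ by the vectors $w$ such that
$\phi(M\otimes w)=0$. As above, $Q$ is a module for the $k$ copies of the Virasoro algebra.

Let $v$ be the singular vector that generates the kernel of the map from the universal
Virasoro vertex algebra onto $V$. Inserting the field of $v$ into $\phi$ at $z_i$, and at
$\infty$, gives expansions of one rational function \cite[Chapters 9--10]{FBZ}. The
expansion at $\infty$ vanishes, because this field acts as zero on $M$. So the field acts
as zero on $Q$ in each copy, and $Q$ is a weak $V^{\otimes k}$-module. Every such module is
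a direct sum of modules $\bM$ \cite{DLM}. On each summand, $\phi$ restricts to an element
of $\cB(\bM)$, and the component of $w_0$ lies in $K(\bM)$. Hence $f$ is in the image of the
restricted map.
\end{proof}

\subsection{Bringing the points together}

\begin{lemma}\label{super}
For $s,t\ge1$, we have $\Omega_{s+t}\ge\Omega_s\Omega_t$.
\end{lemma}

\begin{proof}
Let $D=s[0]+t[1]$. For each $n>2(s+t)-2$, the algebra $\cL(D)$ contains an element
$L_{-n}+\sum_{j<n}c_jL_{-j}$. By induction on the level, homogeneous vectors of $M$ that
span $H_{s+t}(M)$ also span $H_D(M)$. Now apply Lemma {\bf\ref{factor}}.
\end{proof}

\subsection{Two points}
We include the short proof of the known case $s=2$.

\begin{lemma}[\cite{FFu88}]\label{two}
We have $\Omega_2=\Omega_1^2$.
\end{lemma}

\begin{proof}
The algebra $U(\cL_0/\cL_2)$ is a polynomial ring in variables of degrees $1$ and $2$, and
$H_2(M)$ is its quotient by the images of $S$ and $S'$. This quotient is
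finite-dimensional, so it is a complete intersection of dimension $\frac12\alpha\beta$. By
Lemma {\bf\ref{numbers}}, this equals $F_2(M)$.
\end{proof}

\section{Three points}
\label{three}

\noindent{\it We derive a lower bound on $\dim H_3(M)$ in terms of binomial coefficients,
and use it to prove Theorem {\bf\ref{vacuum}}.}

\subsection{Generators and relations}
Since $\cL_4$ is an ideal of $\cL_0$, we can form $U=U(\cL_0/\cL_4)$. This graded algebra
has no zero divisors, and its character is $1/(q;q)_4$, where
$(q;q)_4=\prod_{i=1}^4(1-q^i)$. We use the same letters for the images of $S,S',T,T'$ in
$U$. They are non-zero, because each contains a pure power of $L_{-1}$. We have
\begin{equation}\label{presentation}
H_3(M)=U/(US+US').
\end{equation}
The next bound is a count of Golod--Shafarevich type \cite{GS}, sharpened by means of
\eqref{syzygy}. Set $\theta(q)=1-q^\alpha-q^\beta+q^\gamma$.

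\begin{lemma}\label{levelbound}
The dimension of $H_3(M)$ at level $n$ is at least the coefficient of $q^n$ in
$\theta(q)/(q;q)_4$.
\end{lemma}

\begin{proof}
Write $U_n$ for the part of $U$ of level $n$. At level $n$, $H_3(M)$ is the cokernel of
\[
U_{n-\alpha}\oplus U_{n-\beta}\to U_n,\qquad (u,u')\mapsto uS+u'S'.
\]
By \eqref{syzygy}, the kernel contains $(uT,-uT')$ for each $u\in U_{n-\gamma}$, and this
pair is non-zero if $u\ne0$. The rank of the map is therefore at most
$\dim U_{n-\alpha}+\dim U_{n-\beta}-\dim U_{n-\gamma}$.
\end{proof}

\subsection{Averaging}

\begin{lemma}\label{average}
No coefficient of $\theta(q)/(1-q)^5$ exceeds $24\dim H_3(M)$.
\end{lemma}

\begin{proof}
Summing Lemma {\bf\ref{levelbound}} over the levels $0,\ldots,n$ shows that no coefficient
of $\theta(q)/\big((1-q)(q;q)_4\big)$ exceeds $\dim H_3(M)$. Multiply this series by
\[
\frac{(q;q)_4}{(1-q)^4}=(1+q)(1+q+q^2)(1+q+q^2+q^3),
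\]
whose coefficients are non-negative and add up to $24$.
\end{proof}

\subsection{Proof of Theorem {\bf\ref{vacuum}}}
For the vacuum module, \eqref{abg} gives $\alpha=1$, $\beta=(p-1)(p'-1)$ and
$\gamma=pp'-p'+p$. The coefficient of $q^n$ in $q^\ell/(1-q)^5$ is $\binom{n-\ell+4}4$
whenever $n-\ell+4\ge0$. We apply Lemma {\bf\ref{average}} with $n=pp'+p'-4$, and combine
the terms $\ell=0$ and $\ell=1$ by Pascal's rule, to obtain
\begin{equation}\label{bound}
\dim H_3(V)\ge\frac1{24}\left[\binom{pp'+p'-1}3-\binom{2p'+p-1}4+\binom{2p'-p}4\right].
\end{equation}
Subtracting the value of $F_3(V)$ in Lemma {\bf\ref{numbers}} gives the first inequality in
\eqref{excess}. The expansion is carried out in appendix {\bf\ref{expansion}}. Since
$B\ge p\ge3$, we have $(p-3)B^3\ge0$, $(p+1)B^2>p^2B$ and $p(p-2)>0$. This gives the second
inequality. \qed

\subsubsection{Examples}
The first few values are as follows.
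\[
\begin{array}{l|cccc}
(p,p') & (3,4)&(3,5)&(4,5)&(5,6)\\ \hline
F_3(V) & 10&20&50&175\\
\text{bound \eqref{bound}, rounded up} & 11&22&56&199
\end{array}
\]

\section{Proof of the main theorem}
\label{mainproof}

\noindent{\it We carry the jump at three points over to all modules, and estimate its growth.}

\subsection{The locus of the jump}
If all $m_i\le2$, then $\prod_i\Omega_{m_i}=\Omega_1^s$ by Lemma {\bf\ref{two}}, and Lemma
{\bf\ref{factor}} gives $\dim H_D(M)=F_s(M)$. For the converse, note that Lemma
{\bf\ref{super}} and Theorem {\bf\ref{vacuum}} imply
\begin{equation}\label{plusone}
\Omega_3\ge\Omega_1^3+[V].
\end{equation}
If some $m_i\ge3$, then using Lemma {\bf\ref{super}} again,
\begin{equation}
\prod_i\Omega_{m_i}\ge\Omega_3\,\Omega_1^{s-3}\ge\Omega_1^s+\Omega_1^{s-3}.
\end{equation}
For $s\ge4$, we have $\Omega_1^{s-3}\ge\Omega_1$, and every $[M]$ occurs in $\Omega_1$. By
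Lemma {\bf\ref{factor}}, this proves part (i) of Theorem {\bf\ref{main}}.

\subsection{The growth of the jump}
By \eqref{fusion}, the formula
\begin{equation}
d\,[M_{a,b}]=\frac{\sin(\pi a/p)\,\sin(\pi b/p')}{\sin(\pi/p)\,\sin(\pi/p')}
\end{equation}
defines a ring homomorphism $d:\cR\to\mathbb R$. Set $\Delta=d(\Omega_1)$. Then
$1\le d\,[M]\le\Delta$ for each $M$. In particular, $F_s(M)\le\Delta^s$.

Write $s-1=3k+j$ with $0\le j\le2$, and set $X=\Omega_3^k\Omega_1^j$. By Lemma
{\bf\ref{super}}, $\Omega_s\ge X\Omega_1$. For any $M'$, the coefficient of $[M]$ in
$[M']\Omega_1$ is the sum of the coefficients of $[M][M']$, which is at least $1$. Hence
$\dim H_s(M)$ is at least the sum of the coefficients of $X$, and this is at least
$d(X)/\Delta$. By \eqref{plusone}, $d(\Omega_3)\ge\Delta^3+1$. Altogether,
\begin{equation}
\frac{\dim H_s(M)}{F_s(M)}\ge\Delta^{-2}\,(1+\Delta^{-3})^{\lfloor(s-1)/3\rfloor},
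\end{equation}
which proves part (ii). \qed

\section{The module $M_{1,p'-1}$}
\label{corner}

\noindent{\it We prove Theorem {\bf\ref{cornerthm}} by resolving $H_3(M_{1,p'-1})$ over a
polynomial ring in three variables.}

\subsection{A presentation by a matrix}
The images of $L_{-2},L_{-3},L_{-4}$ in $U$ commute. They generate a polynomial ring $R$,
and $U$ is a free left $R$-module on the powers of $L_{-1}$. By subsection
{\bf\ref{singular}}, the image $P$ of a singular vector of level $n$ is, up to a scalar, a
monic polynomial of degree $n$ in $L_{-1}$ over $R$. Division with remainder shows that
$U/UP$ is a free $R$-module on $1,L_{-1},\ldots,L_{-1}^{n-1}$.

For $M=M_{1,p'-1}$, we have $\alpha=p'-1$, $\beta=p-1$ and $\gamma=p+p'$, so that $T$ has
level $p+1$. By \eqref{syzygy} and \eqref{presentation}, $H_3(M)$ is the cokernel of the
$R$-linear map
\begin{equation}
E=U/UT\ \longrightarrow\ G=U/US',\qquad u\mapsto uS.
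\end{equation}
Here $G$ is free of rank $p-1$, with generators of degrees $0,\ldots,p-2$. The module $E$
is free of rank $p+1$, and the map preserves degrees if the generators of $E$ are given
the degrees $\alpha,\ldots,\alpha+p$.

\subsection{The character}
The cokernel is non-zero and finite-dimensional, so the ideal of maximal minors has depth
$3=\operatorname{rank}E-\operatorname{rank}G+1$. Under this condition, the Buchsbaum--Rim
complex is a free resolution of the cokernel \cite[Theorem A2.10]{Eisenbud}. It reads
\begin{equation}
0\to G^*\otimes\Lambda\to E^*\otimes\Lambda\to E\to G\to H_3(M)\to0,
\end{equation}
where $\Lambda=\det E\otimes\det G^*$. Define
\begin{equation}
\pi_k=\sum_{j=0}^p(\alpha+j)^k-\sum_{i=0}^{p-2}i^k,\qquad k=1,2,3.
\end{equation}
Then $\Lambda$ is generated in degree $\pi_1=pp'+p+p'-2$, and taking characters gives
\eqref{cornerchar}.

\subsection{The dimension}
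Set $q=e^{-t}$. Then $g(q)=-2+\pi_1t-\frac12\pi_2t^2+\frac16\pi_3t^3+O(t^4)$. The numerator
of \eqref{cornerchar} is therefore $\eta\,t^3+O(t^4)$, where
$\eta=\frac16(\pi_1^3-3\pi_1\pi_2+2\pi_3)$, and the denominator is $24t^3+O(t^4)$. By
Newton's identities, $\eta$ is the coefficient of $x^3$ in
\begin{equation}\label{chern}
\prod_{j=0}^p\big(1+(\alpha+j)x\big)\Big/\prod_{i=0}^{p-2}(1+ix).
\end{equation}
As a function of $\alpha$, this coefficient is a cubic polynomial with leading coefficient
$\binom{p+1}3$. It vanishes at $\alpha=0,-1,-2$, because \eqref{chern} is then a
polynomial in $x$ of degree at most $2$. Hence
\begin{equation}
\dim H_3(M)=\frac1{24}\binom{p+1}3\alpha(\alpha+1)(\alpha+2)
=\frac14\binom{p+1}3\binom{p'+1}3,
\end{equation}
which is $F_3(M)$ by Lemma {\bf\ref{numbers}}. \qed

\section{Discussion}
\label{discussion}

\subsection{Summary of results}
The fusion rules count the spaces $M/\cL_{2s-2}M$ for all $s$ only in the models with
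$p=2$. In every other model, they undercount by an exponential factor. Consequently, for
$p\ge3$ and $s\ge4$, no spanning set of $H_s(M)$ can be shown to be a basis by comparing
its size with $F_s(M)$, as is done in \cite{FFr}.

\subsection{What is not determined here}
For $p\ge3$, we do not obtain a general formula for $\dim H_s(M)$, nor its exact rate of
growth. We also do not classify the modules for which $\dim H_3(M)=F_3(M)$. Lemma
{\bf\ref{levelbound}} applies to all modules. For instance, it gives
$\dim H_3(M_{1,2})\ge15>14=F_3(M_{1,2})$ in the Ising model.

\subsection{Classical freeness}
Van Ekeren and Heluani \cite{vEH} proved that the associated graded algebra of $V$ is the
arc algebra of its $C_2$-algebra if and only if $p=2$. The Ising case is worked out in
\cite{AvEH}. The dividing line is the same as in Corollary {\bf\ref{classification}}. Our
proof does not use their result, and we know of no direct implication between the two.

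\subsection{Higher rank}
The analogues of the models with $p=2$ are the $(r,p')$ minimal models of the algebras
$\mathcal W_r$. It would be interesting to know whether the analogue of \eqref{conj} holds
for these models, and for no other $\mathcal W_r$ minimal models.

\appendix

\section{The polynomial identity}
\label{expansion}

Set $B=p'-1$ and $\tau=(p+1)B+p-1$. Then
\begin{align*}
6\binom{pp'+p'-1}3&=\tau^3-\tau,\\
6\binom{2p'+p-1}4-6\binom{2p'-p}4&=2(2p-1)B\,(4B^2+p^2-p-1),\\
144\,F_3(V)&=(p^3-p)(B^3+3B^2+2B).
\end{align*}
For the second line, use $24\binom n4=y^4-\frac52y^2+\frac9{16}$, where
$y=n-\frac32=2B\pm(p-\frac12)$. Subtracting the second and third lines from the first
leaves
\[
3(p-1)(p-3)B^3+3(p^2-1)B^2-3p^2(p-1)B+p(p-1)(p-2).
\]
Division by $144$ gives the middle expression in \eqref{excess}.

\section{The Ising vacuum module}
\label{ising}

We show that $\dim H_3(V)$ is exactly $11$ for $(p,p')=(3,4)$. The module $V$ is the
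quotient of the universal vacuum module by the submodule generated by
\[
\big(64L_{-2}^3+93L_{-3}^2-264L_{-4}L_{-2}-108L_{-6}\big)|0\rangle,
\]
see \cite{AvEH}. Write $x,y,w$ for $L_{-2},L_{-3},L_{-4}\in R$. The operator $L_{-1}$ acts
on $R$ as the derivation $x\mapsto y$, $y\mapsto2w$, $w\mapsto0$. Thus $H_3(V)$ is the
quotient of $R$ by the image $r_0$ of the singular vector and all of its derivatives. Up to
non-zero factors, the first five of these are
\begin{gather*}
r_0=64x^3+93y^2-264xw,\qquad r_1=16x^2y+9yw,\\
r_2=16xy^2+16x^2w+9w^2,\qquad r_3=y^3+6xyw,\qquad r_4=y^2w+xw^2.
\end{gather*}
At levels $6$, $7$ and $8$, the relations are $r_0$, $r_1$, and the independent pair
$xr_0,r_2$.

At level $9$, the relations $xr_1$ and $r_3$ express $x^3y$ and $y^3$ as multiples of $xyw$,
and $yr_0$ then becomes $-858\,xyw$. At level $10$, the relations $r_4$, $yr_1$, $xr_2$ and
$x^2r_0$ express $y^2w$, $x^2y^2$, $x^3w$ and $x^5$ as multiples of $xw^2$, and $wr_0$ then
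becomes $-429\,xw^2$. So $H_3(V)$ vanishes at levels $9$ and $10$. It vanishes at all higher
levels, because $L_{-1}$ and $L_{-2}$ generate $\cL_0$. Its character is
\[
1+q^2+q^3+2q^4+q^5+2q^6+q^7+2q^8.
\]

\end{document}
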